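\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dya}{\partial_y^a}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title[The two-phase boundary obstacle problem for all $p>1$]{The weighted two-phase boundary obstacle problem\\ for all exponents $p>1$}
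\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the extension problem for $(-\Delta)^su=\lambda_-(u^-)^{p-1}-\lambda_+(u^+)^{p-1}$ in every dimension $N$, for all $s\in(0,1)$ and all $p>1$. We prove strong unique continuation and show that the free boundary is rectifiable with locally finite $(N-1)$-dimensional Minkowski content. The estimates are independent of $\lambda_\pm\geq0$. When $p\geq2$ or $\lambda_\pm>0$, we classify the blow-ups and determine exactly which vanishing orders occur. The main new tool is a bounded monotone quantity built from the Almgren and Weiss functionals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the vanishing orders and the free boundary of solutions to
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\dive(y^a\nabla u)&=0&&\text{in }B_1^+,\\
\dya u:=\lim_{y\to0^+}y^a\frac{\partial u}{\partial y}&=f(u)&&\text{on }B_1',
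\end{aligned}\right.
\qquad f(t):=\lambda_+(t^+)^{p-1}-\lambda_-(t^-)^{p-1},
\end{equation}
where $N\geq1$, $a\in(-1,1)$, $p>1$ and $\lambda_\pm\geq0$. We write $z=(x,y)\in\R^N\times\R$ and identify $\R^N$ with $\{y=0\}$. For $x_0\in\R^N$, the sets $B_r^+(x_0)$ and $S_r^+(x_0)$ are the parts of the ball and of the sphere lying in $\{y>0\}$, and $B_r'(x_0)$ is the ball of $\R^N$. By \cite{CS}, problem \eqref{eq:main} is the local form of a two-phase penalized obstacle problem for $(-\Delta)^s$, with $s=(1-a)/2$. The thin obstacle problem is its limit as one of $\lambda_\pm$ tends to infinity while the other is zero.

For $p\geq2$ the problem was studied by Danielli and Jain \cite{DJ} when $a=0$, and by Danielli and Ognibene \cite{DO} for general $a$. The main theorem of \cite{DO} says that the blow-up at every point is a unique homogeneous polynomial. It follows there that the free boundary is covered by countably many $C^1$ manifolds of dimension at most $N-1$, but no bound on its measure is obtained. That paper leaves open the sublinear range $1<p<2$, the question of which vanishing orders actually occur, and the higher regularity of the strata.

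In the sublinear range, the closest result is due to Liu, Tian and Yang \cite{LTY}. They prove strong unique continuation and classify the blow-ups when $N=1$, $a=0$ and $\lambda_+=\lambda_-$, allowing also curved boundaries and a linear term. They discovered in that case the three regimes of Theorem \ref{thm:blow} below, and the absence of an integer critical order. Their proofs use conformal maps and planar topology. Growth estimates at branching points are proved in \cite{PTU}. Sublinear terms of the opposite sign, for which the vanishing orders are bounded, are treated in \cite{ST,To}. Measure bounds are known for the nodal sets of $s$-harmonic functions \cite{STT}, and for the free boundary of the thin obstacle problem \cite{FS}.

To state our results, let $H^{1,a}(B_r^+):=H^1(B_r^+;y^a\,dz)$. A \emph{solution} is a function $u\in H^{1,a}(B_1^+)$, with trace in $L^p(B_1')$, such that
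\[
\int_{B_1^+}y^a\nabla u\cdot\nabla\varphi=-\int_{B_1'}f(u)\varphi\qquad\text{for all }\varphi\in C_c^\infty(B_1^+\cup B_1').
\]
Solutions are continuous in $B_1^+\cup B_1'$. We set
\[
\sigma:=1-a,\qquad \kappa:=\frac{\sigma}{2-p}\ \text{ if }p<2,\qquad\kappa:=+\infty\ \text{ if }p\geq2 .
\]
For $b>-1$ and an integer $m\geq0$, let $\PP_m^b$ be the space of $m$-homogeneous polynomials $P$ that are even in $y$ and satisfy $\Delta P+\frac by\partial_yP=0$. Our first result extends \cite[Theorem 1.1]{DO} to all $p>1$.

\begin{theorem}\label{thm:blow}
Assume that $p\geq2$ or $\lambda_+\lambda_->0$. Let $u\not\equiv0$ be a solution and $x_0\in B_1'$. The vanishing order
\[
\gamma:=\lim_{r\to0^+}\frac{\log\sup_{B_r^+(x_0)}|u|}{\log r}
\]
exists and is finite, and one of the following holds, with $m\geq0$ an integer.
\begin{enumerate}
\item[(i)] $\gamma=m<\kappa$, and there is $P\in\PP_m^a\setminus\{0\}$ such that
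\begin{equation}\label{eq:exp}
u(x_0+z)=P(z)+O(|z|^{\gamma+\alpha})\qquad\text{for all }0<\alpha<\min\{1,\gamma^*-\gamma\},
\end{equation}
where $\gamma^*:=\sigma+(p-1)m>\gamma$.
\item[(ii)] $\gamma=m+\sigma>\kappa$, and \eqref{eq:exp} holds with $P=y^\sigma Q$, $Q\in\PP_m^{2-a}\setminus\{0\}$ and $\gamma^*:=m/(p-1)>\gamma$. Moreover $f(u(x_0+x,0))=\sigma Q(x,0)+o(|x|^m)$.
\item[(iii)] $\gamma=\kappa$. As $r\to0^+$, the family $r^{-\kappa}u(x_0+r\,\cdot)$ is precompact in $C(\overline{B_1^+})\cap H^{1,a}(B_1^+)$, and all its limits are nonzero $\kappa$-homogeneous solutions of \eqref{eq:main}.
\end{enumerate}
\end{theorem}

This classification is sharp.

\begin{theorem}\label{thm:real}
Assume that $p\geq2$ or $\lambda_+\lambda_->0$. Every $P$ as in \textup{(i)} or \textup{(ii)} is the leading term at the origin of a solution in some half-ball $B_R^+$. If $p<2$, a nonzero $\kappa$-homogeneous solution exists if and only if the open interval $(\kappa-\sigma,\kappa)$ contains an integer.
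\end{theorem}

Thus the vanishing orders that occur are exactly the integers $0\leq m<\kappa$, the numbers $m+\sigma>\kappa$, and $\kappa$ itself when $(\kappa-\sigma,\kappa)$ contains an integer. For $p\geq2$ every nonnegative integer occurs. For $a=1/2$ and $p=9/5$ the list is $0,1,2,\frac72,\frac92,\dots$

The next results hold for all $p>1$ and all $\lambda_\pm\geq0$. Let
\[
H_{x_0}(r):=\frac1{r^{N+a}}\int_{S_r^+(x_0)}y^au^2,\qquad D_{x_0}(r):=\frac1{r^{N+a-1}}\int_{B_r^+(x_0)}y^a|\nabla u|^2,\qquad \cN_{x_0}:=\frac{D_{x_0}}{H_{x_0}} .
\]

\begin{theorem}\label{thm:doub}
Let $u\not\equiv0$ be a solution with $\cN_0(1)\leq M$. There is $C=C(N,a,p,M)$, independent of $\lambda_\pm$, such that
\[
\cN_{x_0}(r)\leq C\quad\text{and}\quad H_{x_0}(2r)\leq CH_{x_0}(r)\qquad\text{for }|x_0|\leq\tfrac12,\ r\leq\tfrac1{16}.
\]
\end{theorem}

\begin{corollary}[Strong unique continuation]\label{cor:sucp}
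If the trace $u(\cdot,0)$ of a solution vanishes to infinite order at a point of $B_1'$, then $u\equiv0$.
\end{corollary}

This contrasts with the local equation $\Delta u=f(u)$, which has dead cores when $p<2$. It also shows that, for $u\not\equiv0$, the free boundary $\partial\{u(\cdot,0)\neq0\}\cap B_1'$ is the whole nodal set
\[
\cZ(u):=\{x\in B_1':u(x,0)=0\}.
\]

\begin{theorem}\label{thm:meas}
Let $u\not\equiv0$ be a solution with $\cN_0(1)\leq M$, and let $Z:=\cZ(u)\cap\overline{B'_{1/2}}$. There is $C=C(N,a,p,M)$, independent of $\lambda_\pm$, such that for $x\in\R^N$ and $0<r\leq R\leq1$ the set $Z\cap B_R'(x)$ is covered by $C(R/r)^{N-1}$ balls of radius $r$. In particular
\[
\cH^{N-1}(Z\cap B_R'(x))\leq CR^{N-1},\qquad \bigl|\{x'\in\R^N:\dist(x',Z)<r\}\bigr|\leq Cr .
\]
Moreover, $\cZ(u)$ is $(N-1)$-rectifiable.
\end{theorem}

To our knowledge, the finiteness of the measure is new also for $p\geq2$. Only an upper bound can hold: for $\lambda_\pm=0$, the solution $|x|^2-\frac N{1+a}y^2$ has a single nodal point. Our last result improves the strata of \cite{DO} from $C^1$ to $C^{1,\alpha}$ and complements case (iii).

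\begin{proposition}\label{prop:strat}
Let the assumptions of Theorem \ref{thm:blow} hold.
\begin{enumerate}
\item[(a)] Fix $\gamma\neq\kappa$, $\alpha$ as in \eqref{eq:exp}, and an integer $n$. The nodal points of order $\gamma$ whose leading term satisfies $\dim\{\xi\in\R^N:\xi\cdot\nabla_xP\equiv0\}=n$ are covered by countably many $n$-dimensional $C^{1,\alpha}$ manifolds.
\item[(b)] At $\cH^{N-1}$-almost every point of order $\kappa$, the limit in \textup{(iii)} is unique and is invariant along a hyperplane of $\R^N$.
\end{enumerate}
\end{proposition}

Two questions are not settled here. For $N\geq2$ we do not prove that the limit in (iii) is unique at \emph{every} point. Also, Theorems \ref{thm:blow} and \ref{thm:real} leave out the case where $p<2$ and exactly one of $\lambda_\pm$ vanishes. There a blow-up can solve the thin obstacle problem, whose homogeneities we do not attempt to classify.

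\subsection{Outline of the paper}
Section \ref{sec:reg} contains estimates that are uniform in $\lambda_\pm$. In Section \ref{sec:mono} we study the perturbed frequency of \cite{DJ,DO}. For $p<2$ its monotonicity formula has a term of the wrong sign. We show that this term is small unless the rescaled penalty of one of the phases is of moderate size. This gives Theorem \ref{thm:doub} and a corrected monotone quantity. Section \ref{sec:blow} proves Corollary \ref{cor:sucp} and Theorems \ref{thm:blow} and \ref{thm:real}. Section \ref{sec:fb} treats the free boundary by the method of Naber and Valtorta \cite{NV}, which was adapted to frequency functions in \cite{DMSV,FS}.

\section{Uniform regularity and main properties of the solution}\label{sec:reg}

In this section and the next, constants do not depend on $\lambda_\pm$. We call $w$ \emph{$a$-harmonic} if $\dive(y^a\nabla w)=0$ in $\{y>0\}$, and we call $\dya w$, understood weakly, its \emph{flux}. Such functions are analytic in $\{y>0\}$. We put $F(t):=tf(t)$ and
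\[
G_{x_0}(r):=\frac1{r^{N+a-1}}\int_{B_r'(x_0)}F(u),
\]
and we omit the center when it is clear.

Since $f$ is nondecreasing, a solution minimizes $\frac12\int y^a|\nabla u|^2+\frac1p\int F(u)$ for its own boundary values. For the same reason the \emph{comparison principle} holds: if $\psi$ is $a$-harmonic, $\dya\psi\leq f(\psi)$ on $B_r'$ and $u\leq\psi$ on $S_r^+$, then $u\leq\psi$ in $B_r^+$. To see this, test with $(u-\psi)^+$. Testing the equation with $u$ gives
\begin{equation}\label{eq:H}
rH'=2(D+G).
\end{equation}
Hence $H$ is $C^1$ and nondecreasing, and by analyticity it is positive if $u\not\equiv0$.

The even reflections of $u^\pm$ are subsolutions of $\dive(|y|^a\nabla\,\cdot\,)$. The local maximum principle \cite[Section 2.3]{FKS}, on balls of radius $\delta r$, therefore yields
\begin{equation}\label{eq:sup}
\sup_{B_r^+(x_0)}u^2\leq C\delta^{-N-2}H_{x_0}((1+\delta)r),\qquad0<\delta\leq1 .
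\end{equation}
We also use that an $a$-harmonic $w$ with bounded flux satisfies, for some $\alpha_0(N,a)>0$,
\begin{equation}\label{eq:holder}
\|w\|_{C^{0,\alpha_0}(B_{1/2}^+)}\leq C\bigl(\|w\|_{L^\infty(B_1^+)}+\|\dya w\|_{L^\infty(B_1')}\bigr),
\end{equation}
see \cite[Theorem 1.5]{STV}. Finally, the rescaling
\begin{equation}\label{eq:resc}
u_{x_0,r}(z):=\frac{u(x_0+rz)}{\sqrt{H_{x_0}(r)}}
\end{equation}
solves \eqref{eq:main} with $\Lambda f$ in place of $f$, where $\Lambda=\Lambda(r):=r^\sigma H_{x_0}(r)^{(p-2)/2}$.

We need one barrier, of a type familiar from the thin obstacle problem \cite{CSS}. Let $c_*:=1+\frac N{1+a}$. For $\eps\geq0$, the function $c+\frac b\sigma y^\sigma+\eps(|z-x_0|^2-c_*y^2)$ is $a$-harmonic, has flux $b$, and is at least $c$ on $\R^N$. Since $y^2\leq y^\sigma$ for $y\leq1$, comparison shows that for $\rho\leq1$
\begin{equation}\label{eq:barrier}
f(c)\geq b\ \text{ and }\ u\leq c+\Bigl(\frac b\sigma-\eps c_*\Bigr)y^\sigma+\eps\rho^2\ \text{ on }S_\rho^+(x_0)\quad\Longrightarrow\quad u(x_0)\leq c .
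\end{equation}

\begin{lemma}\label{lem:flux}
A solution in $B_\rho^+(x_0)$ satisfies $|f(u(x_0))|\leq C\rho^{-\sigma}\sup_{B_\rho^+(x_0)}|u|$. Consequently, a uniformly bounded family of solutions in $B_1^+$, with arbitrary $\lambda_\pm$, is precompact in $C(\overline{B_r^+})\cap H^{1,a}(B_r^+)$ for every $r<1$.
\end{lemma}

\begin{proof}
By scaling and by the symmetry $u\mapsto-u$, it suffices to bound $f(u(x_0))$ from above when $\rho=1$ and $\lambda_+>0$. Apply \eqref{eq:barrier} with $\eps=\sup|u|$, $b=\sigma c_*\eps$, and $c\geq0$ such that $f(c)=b$. We get $f(u(x_0))\leq b$.

Uniform convergence of a subsequence now follows from \eqref{eq:holder}. For convergence in $H^{1,a}$, test the equation of $u_i-u_j$ with $\zeta^2(u_i-u_j)$, where $\zeta$ is a cutoff, and use the bound on the fluxes.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $u_j$ be solutions with coefficients $\lambda_\pm^j\geq0$ and nonlinearities $f_j$, converging uniformly to $v$ in a half-ball centered at $\bar x$.
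\begin{enumerate}
\item[(i)] If $|v|\geq c_0y^\sigma$ near $\bar x$ for some $c_0>0$, then $u_j(\bar x)\neq0$ for large $j$.
\item[(ii)] If $\lambda_\pm^j\to\infty$ and $v=y^\sigma Q$ with $Q$ continuous, then $f_j(u_j(x_j))\to\sigma Q(\bar x)$ whenever $x_j\to\bar x$ in $\R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v\leq b_0y^\sigma/\sigma$ near $\bar x$, that $b>b_0$, and that $c_j\to0$ satisfy $f_j(c_j)\geq b$. Take $\eps=(b-b_0)/(\sigma c_*)$ and fix a small $\rho$. Then \eqref{eq:barrier} gives $u_j(x_j)\leq c_j$ for large $j$.

In (i), $v$ has a constant sign near $\bar x$ in $\{y>0\}$, say negative. We take $b_0=-\sigma c_0$, $b=b_0/2$, and $c_j<0$ sufficiently close to $0$. In (ii) we take any $b>b_0>\sigma Q(\bar x)$ and $c_j=f_j^{-1}(b)$. This bounds the upper limit, and the lower limit is bounded symmetrically.
\end{proof}

The hypothesis of (i) will be checked as follows. Let $\phi\not\equiv0$ solve $(w\phi')'+\mu w\phi=0$ for small $t>0$, where $w=t^a$ or $w=\sin^at$. As $w$ and $1/w$ are integrable, $(\phi,w\phi')$ has a nonzero limit at $t=0$. Hence
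\begin{equation}\label{eq:ode}
|\phi(t)|\geq c_0t^\sigma\quad\text{for small }t>0 .
\end{equation}

\begin{lemma}\label{lem:lower}
For all $M,\rho>0$ there is $c>0$ with the following property. If $u\in H^{1,a}(B_1^+)$ is $a$-harmonic and $\cN_0(1)\leq M$, then $\int_By^au^2\geq cH_0(1)$ for every ball $B\subset B_1^+$ of radius $\rho$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples with $H_0(1)=1$. It is bounded in $H^{1,a}(B_1^+)$ by the Poincar\'e inequality \cite[Lemma 2.1]{DO}. A weak limit is $a$-harmonic and vanishes on a ball, so it is zero. This contradicts the compactness of the trace into $L^2(S_1^+;y^a)$.
\end{proof}

\section{Monotonicity formulas}\label{sec:mono}

Let $u$ be as in Theorem \ref{thm:doub} and fix a center $x_0$ with $|x_0|\leq1/2$. Set
\[
\tilde D:=D+\frac2pG,\qquad\tN:=\frac{\tilde D}H,\qquad\nu:=\frac{D+G}H,\qquad g:=\frac GH .
\]
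The quantities $\tN$ and $\nu$ are comparable, and both dominate $\cN$. Radial inner variations of the minimizer $u$ give the Pohozaev identity, in the form
\[
r\tilde D'(r)=\frac2{r^{N+a}}\int_{S_r^+(x_0)}y^a\bigl((z-x_0)\cdot\nabla u\bigr)^2+\frac{2\sigma}pG(r)\qquad\text{for a.e. }r
\]
(compare \cite[Section 3]{DO}). \emph{In the rest of this section we use the variable $t=-\log r$, and primes denote $d/dt$.} The function $\tN$ is locally absolutely continuous, and by \eqref{eq:H}
\begin{equation}\label{eq:N}
\tN'=-\cR-\frac2p\,g\,\bigl(\sigma-(2-p)\nu\bigr),\qquad\cR:=\frac2{r^{N+a}H}\int_{S_r^+(x_0)}y^a\bigl((z-x_0)\cdot\nabla u-\nu u\bigr)^2 .
\end{equation}

\begin{lemma}\label{lem:finite}
We have $\tN\leq C(M)$ at $r=1/8$. If $\tN(t_0)\leq K$, then $\tN\leq C(K,T)$ on $[t_0,t_0+T]$.
\end{lemma}

\begin{proof}
The functions $H$, $r^{N+a-1}(D+G)$ and $r^{N+a-1}\tilde D$ are nondecreasing in $r$. By \eqref{eq:H},
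\[
\tilde D_{x_0}(1/8)\leq CH_{x_0}(1/4)\leq C\int_{B_1^+}y^au^2\leq CH_0(1),
\]
while $H_{x_0}(1/8)\geq cH_0(1)$ by Lemma \ref{lem:lower}. For the second claim, Lemma \ref{lem:lower} applied to $u_{x_0,e^{-t_0}}$ bounds $H$ from below on $[t_0,t_0+T]$, and the monotonicity of $r^{N+a-1}\tilde D$ bounds $\tilde D$ from above.
\end{proof}

If $p\geq2$, then $\tN$ is nonincreasing in $t$, and Theorem \ref{thm:doub} follows from Lemma \ref{lem:finite} and \eqref{eq:H}. The case $\lambda_\pm=0$ is included in this one. So assume that $1<p<2$ and $\lambda_++\lambda_->0$. Put
\[
\ell:=\log\frac{r^\kappa}{\sqrt H},\qquad\eta:=\tN-\nu=\frac{2-p}p\,g\geq0,\qquad d(\ell):=\min_{\pm}\bigl|\log\lambda_\pm+(2-p)\ell\bigr| ,
\]
where a vanishing coefficient is ignored in the minimum. The coefficients of the rescaled problem are $\Lambda_\pm:=\lambda_\pm\Lambda=\lambda_\pm e^{(2-p)\ell}$, so that $d=\min_\pm|\log\Lambda_\pm|$. We have
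\begin{equation}\label{eq:sys}
\ell'=\nu-\kappa,\qquad\tN'=-\cR+2\eta\ell',\qquad\nu\leq\tN\leq2\nu .
\end{equation}

\begin{lemma}\label{lem:bump}
There is $L=L(N,a,p)$ such that, if $K\geq2$ and $\tN\leq3K$ on $[t-\frac1{2K},t]$, then $\eta(t)\leq K^Le^{-d(\ell(t))}$.
\end{lemma}

\begin{proof}
Let $v=u_{x_0,r}$ with $r=e^{-t}$. By \eqref{eq:H}, its height $H$ at radius $e^{1/(2K)}$ is at most $e^3$. By \eqref{eq:sup} and Lemma \ref{lem:flux} with $\rho=1/(8K)$, both $|v|$ and $\Lambda_\pm(v^\pm)^{p-1}$ are bounded on $B_1'$ by $S:=CK^{N/2+3}$. Therefore
\[
\Lambda_\pm(v^\pm)^p\leq\min\bigl\{\Lambda_\pm S^p,\ \Lambda_\pm^{-1/(p-1)}S^{p/(p-1)}\bigr\}\quad\text{on }B_1' .
\]
Since $1/(p-1)>1$ and $g=\sum_\pm\int_{B_1'}\Lambda_\pm(v^\pm)^p$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doub}]
By \eqref{eq:H} it suffices to prove $\tN\leq C(M)$ for $r\leq1/8$. Let $A:=4\kappa+4$. Wherever $\tN\geq A$ we have $\ell'\geq\tN/4\geq1$. An interval on which $\tN\geq A$ thus splits into at most four intervals on which $d=d(\ell(t))$ is monotone. Starting from the last time at which $\tN$ is below $\max\{A,C(M)\}$, with $C(M)$ from Lemma \ref{lem:finite}, we are reduced to the following statement:

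\emph{if $\tN\geq A$ and $d$ is monotone on $I=[t_0,t_1]$, and $\tN(t_0)\leq K$, then $\tN\leq C(K)$ on $I$.}

On such an interval $|d'|=(2-p)\ell'\geq(2-p)\tN/4$. We first claim that there is $L_1=L_1(N,a,p)$ such that, for $K_1\geq A$ and $[s_0,s_1]\subset I$,
\begin{equation}\label{eq:persist}
\tN(s_0)\leq K_1\ \text{ and }\ d\geq L_1\log K_1\text{ on }[s_0,s_1]\quad\Longrightarrow\quad\tN\leq3K_1\text{ on }[s_0,s_1].
\end{equation}
Indeed, \eqref{eq:sys} gives $\tN'\leq2\eta\nu\leq\tN^2$, so $\tN\leq2K_1$ up to time $s_0+1/(2K_1)$. From then on Lemma \ref{lem:bump} applies as long as $\tN\leq3K_1$, and it gives
\[
\tN\leq2K_1+\frac{2K_1^L}{2-p}\int e^{-d}|d'|\,dt\leq2K_1+\frac{2K_1^{L-L_1}}{2-p}<3K_1
\]
if $L_1$ is large. This proves \eqref{eq:persist}.

Suppose that $d$ decreases on $I$. Then \eqref{eq:persist} applies as long as $d\geq L_1\log K$. The remaining part of $I$ has length at most $L_1\log K/(2-p)$, and there we use Lemma \ref{lem:finite}.

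Suppose that $d$ increases on $I$. Let $s_0$ be the first point of $I$ where $d\geq L_1\log\tN$, or $s_0=t_1$ if there is none. Before $s_0$ we have $d\geq0$ and $d'\geq\frac{2-p}4e^{d/L_1}$, whence $s_0-t_0\leq4L_1/(2-p)$. Lemma \ref{lem:finite} bounds $\tN$ on $[t_0,s_0]$. On $[s_0,t_1]$ we apply \eqref{eq:persist} with $K_1=\tN(s_0)$.
\end{proof}

From now on constants may depend on $M$. By the bound just proved and Lemma \ref{lem:bump}, for $t\geq\log16$
\begin{equation}\label{eq:omega}
0\leq\eta\leq\tfrac12\,\omega(\ell),\qquad\text{where }\omega:=Ce^{-d}\text{ satisfies }\int_\R\omega\leq C .
\end{equation}
Let $T_b$ denote truncation to $[-b,b]$, and let $W:=e^{-2\ell}(\tN-\kappa)$ be the energy of Weiss type \cite{We}.

\begin{theorem}\label{thm:mono}
For $t\geq\log16$, the function
\[
\Phi:=\tN+2\int_\ell^\infty T_{\omega(h)}\bigl(We^{2h}\bigr)\,dh
\]
is bounded by $C$ in absolute value, and
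\[
\Phi(t_1)-\Phi(t_2)\geq\int_{t_1}^{t_2}\bigl(\cR+|\ell'|\min\{|\ell'|,\omega(\ell)\}\bigr)\,dt\qquad\text{for }t_1<t_2 .
\]
\end{theorem}

\begin{proof}
The bound follows from \eqref{eq:omega}. Since $\tN-\kappa=\eta+\ell'$, \eqref{eq:sys} gives $W'=-e^{-2\ell}(\cR+2\ell'^2)\leq0$. The integral in the definition of $\Phi$ is continuous in $t$ and nondecreasing in $W$. Its upper right Dini derivative is therefore at most the continuous function $-T_{\omega(\ell)}(\eta+\ell')\,\ell'$. Hence, in the integrated sense,
\[
\Phi'\leq-\cR-2\ell'\bigl(T_{\omega(\ell)}(\eta+\ell')-\eta\bigr)\leq-\cR-2|\ell'|\min\{|\ell'|,\omega(\ell)/2\},
\]
where the last step uses $0\leq\eta\leq\omega(\ell)/2$.
\end{proof}

We return to general $p>1$ and record the consequence needed later. Let $\Omega$ and $\Omega_0$ be the balls of $\R^{N+1}$ centered at $(0,3)$, with radii $2$ and $1$. Note that $\Omega_0\subset x+\Omega$ for $x\in\overline{B_1'}$. Let $r_j:=2^{-j}$ and, for $|x|\leq1/2$ and $j\geq10$,
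\[
e_j(x):=\min_{\gamma\in\R}\frac{\int_{x+r_j\Omega}\bigl((z-x)\cdot\nabla u-\gamma u\bigr)^2}{\int_{x+r_j\Omega}u^2}.
\]
Let $\mathcal F$ be the family of all $u_{x,r_j}$, where $u$ ranges over the solutions with $\cN_0(1)\leq M$ and arbitrary $\lambda_\pm$. By Theorem \ref{thm:doub}, \eqref{eq:sup} and Lemma \ref{lem:flux}, $\mathcal F$ is precompact in $C(\overline{B_{16}^+})$ and in $C^\infty_{\rm loc}(B_{16}^+)$, and its limits are nonzero. In particular $\|v\|_{L^2(\Omega_0)}\geq c$ for $v\in\mathcal F$. Interior estimates then give
\begin{equation}\label{eq:lip}
\bigl|\sqrt{e_j(x)}-\sqrt{e_j(x')}\bigr|\leq C|x-x'|/r_j\qquad\text{if }|x-x'|\leq r_j .
\end{equation}

\begin{proposition}\label{prop:square}
For $|x|\leq1/2$ we have $\sum_{j\geq10}e_j(x)\leq C_0=C_0(N,a,p,M)$.
\end{proposition}

\begin{proof}
Take $x$ as center, and let $I$ be the interval of times for which $r_j\leq r\leq8r_j$. These intervals have bounded overlap. For every constant $\gamma$,
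\[
e_j(x)\leq C\int_I\bigl(\cR+(\nu-\gamma)^2\bigr)\,dt .
\]
If $p\geq2$, then $-\tN'\geq\cR+\frac{2\sigma}pg$ and $|\nu-\tN|\leq g\leq C$. Taking for $\gamma$ a value of $\tN$ on $I$, we find $e_j\leq C\osc_I\tN$, which is summable.

If $p<2$, let $E_I$ be the integral in Theorem \ref{thm:mono} taken over $I$, so that $\sum_IE_I\leq C$. We show that $e_j\leq CE_I$. Since $\ell'$ is bounded and $d$ is Lipschitz, $\omega(\ell)$ is comparable on $I$ to its maximum $\omega_I$. By \eqref{eq:sys} and \eqref{eq:omega},
\[
\osc_I\ell'=\osc_I\nu\leq E_I+C\omega_I .
\]
If $|\ell'|\geq\omega_I$ on all of $I$, then $E_I\geq c\,\omega_I^2$. Thus $(\osc_I\nu)^2\leq CE_I$, and we take for $\gamma$ a value of $\nu$. Otherwise $|\ell'|\leq E_I+C\omega(\ell)$ on $I$. Then
\[
(\nu-\kappa)^2=\ell'^2\leq CE_I+C|\ell'|\min\{|\ell'|,\omega(\ell)\},
\]
and we take $\gamma=\kappa$.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

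In this section constants may depend on $\lambda_\pm$ and on the solution, and primes denote $d/dr$.

\subsection{The two linear problems}
We call \emph{case N} the problem for $a$-harmonic functions with zero flux, and \emph{case D} the one with zero trace. The elements of $\PP_m^a$ solve the first, and those of $y^\sigma\PP_m^{2-a}$ solve the second.

Expanding in powers of $y^2$ shows that $P\mapsto P(\cdot,0)$ is an isomorphism from $\PP_m^b$ onto the $m$-homogeneous polynomials on $\R^N$. By Green's formula, the spaces $\PP_m^b$ are mutually orthogonal in $L^2(S_1^+;y^b)$. Counting dimensions, they span the restrictions to $S_1^+$ of all polynomials even in $y$. So in each case the solutions above form a complete orthogonal system of $L^2(S_1^+;y^a)$.

Fix one of the cases, and an orthonormal basis $\{Y_i\}$ of such solutions, with degrees $\mu_i$. For a bounded $a$-harmonic $w\in H^{1,a}$, with bounded flux in case N, let
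\[
c_i(w,r):=r^{-\mu_i}\int_{S_1^+}y^aw(rz)Y_i(z),\qquad
\cB(w,r):=\begin{cases}r^\sigma\sup_{B_r'}|\dya w|&\text{in case N},\\ \sup_{B_r'}|w|&\text{in case D}.\end{cases}
\]
Coefficients of this kind are used to identify blow-ups in \cite{FF}. Green's formula gives
\begin{equation}\label{eq:green}
c_i'(w,r)=r^{-N-a-2\mu_i}\int_{B_r'}\bigl(Y_i\,\dya w-w\,\dya Y_i\bigr),\qquad|c_i'(w,r)|\leq C_ir^{-1-\mu_i}\cB(w,r),
\end{equation}
where only one of the two terms is present in each case. In particular, a solution of the linear problem has constant coefficients $c_i$. So the homogeneous solutions are exactly those listed above.

\begin{lemma}\label{lem:lin}
Let $\gamma$ be one of the degrees $\mu_i$. For $0<\theta\leq1/2$, and with $C$ independent of $\theta$,
\begin{equation}\label{eq:decay}
\sup_{B_{\theta r}^+}|w|\leq C\theta^{\gamma+1}\sup_{B_r^+}|w|+C\cB(w,r)+C\sum_{\mu_i\leq\gamma}|c_i(w,\theta r)|(\theta r)^{\mu_i}.
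\end{equation}
If $\cB(w,r)=O(r^\beta)$ with $\gamma<\beta<\gamma+1$, then $w=\sum_{\mu_i\leq\gamma}c_i(w,0^+)Y_i+O(|z|^\beta)$.
\end{lemma}

\begin{proof}
Let $r=1$ and $\eps=\cB(w,1)$. Let $v$ solve the linear problem with data on $S_1^+$ equal to $w$ in case N, and to $w-T_\eps(w)$ in case D. Then $|w-v|\leq C\eps$ by the maximum principle, using the barrier $\eps(1-y^\sigma)/\sigma$ in case N. The part of $v$ of degree greater than $\gamma$ has degree at least $\gamma+1$. By orthogonality and \eqref{eq:sup}, it is bounded in $B_\theta^+$ by $C\theta^{\gamma+1}\sup|v|$. The other coefficients satisfy $|c_i(v,\theta)-c_i(w,\theta)|\theta^{\mu_i}\leq C\eps$. This proves \eqref{eq:decay}.

For the last claim, \eqref{eq:green} shows that $c_i(w,r)=c_i(w,0^+)+O(r^{\beta-\mu_i})$ when $\mu_i\leq\gamma$. Let $S(r)$ be the supremum in $B_r^+$ of $|w-\sum_{\mu_i\leq\gamma}c_i(w,0^+)Y_i|$. Then \eqref{eq:decay} gives $S(\theta r)\leq C\theta^{\gamma+1}S(r)+Cr^\beta$. Fixing $\theta$ with $C\theta^{\gamma+1}\leq\theta^\beta/2$ and iterating, we get $S(r)=O(r^\beta)$.
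\end{proof}

\subsection{Classification of blow-ups}
After a translation and a dilation we may take $x_0=0$. Write $u_r:=u_{0,r}$. By Theorem \ref{thm:doub}, \eqref{eq:sup} and Lemma \ref{lem:flux}, every sequence $r\to0$ has a subsequence along which $u_r$ converges, uniformly and in $H^{1,a}$ on bounded sets, to some $v\not\equiv0$. We call $v$ a \emph{blow-up}. Since $e_j(0)\to0$, we have $z\cdot\nabla v=\gamma v$ on a ball for some $\gamma$, and hence everywhere by analyticity. Thus \emph{every blow-up is homogeneous}.

\begin{proof}[Proof of Corollary \ref{cor:sucp}]
If $u\not\equiv0$, then $H(r)\geq cr^C$ by Theorem \ref{thm:doub}. So the trace and the flux of $u_r$ tend to zero. A blow-up is then a nonzero element of some $\PP_m^a$ with zero trace, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
\emph{Step 1: the order exists.} Let $v$ be a blow-up of degree $\gamma$. We may assume that $\Lambda(r)$, defined after \eqref{eq:resc}, converges in $[0,\infty]$ along the same sequence. For $p\geq2$ the limit is always $0$.

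If $\Lambda\to0$, then $v\in\PP_m^a$ for some $m$. If $\Lambda\to\infty$, then $v$ has zero trace by Lemma \ref{lem:flux}, so $v\in y^\sigma\PP_m^{2-a}$. If $\Lambda\to\Lambda_0\in(0,\infty)$, then $\dya v=\Lambda_0f(v)$. The trace of $v$ is nonzero, since otherwise the flux would vanish too. Comparing homogeneities gives $\gamma-\sigma=(p-1)\gamma$, that is, $\gamma=\kappa$.

So the degrees of the blow-ups lie in a discrete set. They are also the limit points, as $r\to0$, of the continuous function $\frac12\log_2(H(2r)/H(r))$, and hence form an interval. Therefore all blow-ups have the same degree $\gamma$, and $H(r)=r^{2\gamma+o(1)}$. By \eqref{eq:sup}, $\gamma$ is the vanishing order. Moreover $\Lambda(r)=r^{\sigma-(2-p)\gamma+o(1)}$.

\emph{Step 2: $\gamma\neq\kappa$.} If $\gamma<\kappa$, then $\Lambda\to0$ and $\gamma=m$, and we work in case N. If $\gamma>\kappa$, then $\Lambda\to\infty$ and $\gamma=m+\sigma$, and we work in case D. In both cases
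\[
\cB(u,r)\leq r^{\gamma^*+o(1)}\quad\text{and}\quad\gamma^*>\gamma .
\]
The bound on $\cB$ follows from the boundary condition in case N and from Lemma \ref{lem:flux} in case D. Lemma \ref{lem:lin} gives $u=P+O(|z|^{\gamma+\alpha})$, with $P$ a combination of the $Y_i$ of degree at most $\gamma$. As the vanishing order is $\gamma$, the function $P$ is nonzero and $\gamma$-homogeneous. The last assertion in (ii) is Lemma \ref{lem:sign}(ii) applied to $r^{-\gamma}u(r\,\cdot)$.

\emph{Step 3: $\gamma=\kappa$.} It suffices to show that $\chi(r):=r^{-\kappa}\sqrt{H(r)}=\Lambda^{-1/(2-p)}$ stays between two positive constants as $r\to0$.

Suppose that $\liminf\chi=0$. By Step 1, $\kappa$ is a degree of case D. Let $c(r)$ be the vector of the $c_i(u,r)$ with $\mu_i=\kappa$, and let $P_r$ be the projection of $u_r$ on the span of these $Y_i$. Take any sequence with $r\to0$ and $\chi(r)\to0$. Along a subsequence, $u_r$ and $P_r$ converge to a nonzero element $v$ of this span, so $|c|/\chi\to1$. On $B_1'$ we have $u_r=\Lambda^{-1/(p-1)}f^{-1}(\dya u_r)$. Hence, by \eqref{eq:green}, $c\cdot c'$ is a positive multiple of
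\[
-\int_{B_1'}f^{-1}(\dya u_r)\,\dya P_r\ \longrightarrow\ -\int_{B_1'}f^{-1}(\dya v)\,\dya v<0 ,
\]
where the convergence follows from Lemma \ref{lem:sign}(ii). So there is $\eps>0$ such that $\chi/2\leq|c|\leq\chi$ and $|c|'<0$ whenever $r\leq\eps$ and $\chi(r)\leq\eps$. Let $\eps_1=\min\{\eps,\chi(\eps)\}$. If $r<\eps$ and $\chi(r)<\eps_1$, let $\bar r>r$ be the first radius at which $\chi=\eps_1$. Then
\[
\chi(r)\geq|c(r)|\geq|c(\bar r)|\geq\eps_1/2 ,
\]
which contradicts $\liminf\chi=0$.

Suppose that $\limsup\chi=\infty$. Then $\kappa$ is a degree of case N, and we define $c$ and $P_r$ accordingly. Along sequences with $\chi\to\infty$, the product $c\cdot c'$ is a positive multiple of $\int_{B_1'}f(u_r)P_r\to\int_{B_1'}F(v)>0$. So $\chi/2\leq|c|\leq\chi$ and $|c|'>0$ whenever $r$ and $1/\chi(r)$ are small. If $\chi(r)$ exceeds a large fixed level, and $\bar r>r$ is the first radius at which $\chi$ equals that level, then $\chi(r)\leq2|c(r)|\leq2|c(\bar r)|\leq2\chi(\bar r)$. This is again a contradiction.
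\end{proof}

\subsection{Solutions with prescribed vanishing order}

\begin{proof}[Proof of Theorem \ref{thm:real}]
\emph{Step 1: prescribed leading term.} We work in case N for (i) and in case D for (ii). Only indices with $\mu_i\leq\gamma$ are used. Write $P=\sum P_iY_i$ and fix $\beta$ with $\gamma<\beta<\min\{\gamma^*,\gamma+1\}$.

Let $R\in(0,1)$. For a vector $\xi=(\xi_i)$, let $u_\xi$ be the solution in $B_R^+$ that equals $Y_\xi:=\sum\xi_iY_i$ on $S_R^+$. By comparison, $|u_\xi|\leq\sup_{B_R^+}|Y_\xi|$, and $u_\xi$ depends continuously on $\xi$ in the uniform norm. By \eqref{eq:green}, the map
\[
\xi\longmapsto\Bigl(P_i+\int_0^RT_{r^{\beta-\mu_i-1}}\bigl(c_i'(u_\xi,r)\bigr)\,dr\Bigr)_i
\]
is continuous and bounded. Let $\xi$ be a fixed point given by Brouwer's theorem, and let $u=u_\xi$. Then $c_i(u,R)=\xi_i$ and $|\xi_i-P_i|\leq CR^{\beta-\mu_i}$. In particular $\sup_{B_R^+}|u|\leq C_PR^\gamma$. Here $C_P$ denotes constants independent of $R$ and of the numbers $\theta$, $K$ chosen below.

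Let $\rho_l=\theta^lR$. We prove by induction that $\sup_{B_{\rho_l}^+}|u|\leq K\rho_l^\gamma$ and that the truncations are inactive on $(\rho_l,R)$. This holds for $l=0$ if $K\geq C_P$. Assume it up to the index $l$. Then
\begin{equation}\label{eq:Bl}
\cB(u,\rho_l)\leq C_{K,\theta}\,\rho_l^{\gamma^*}.
\end{equation}
In case N this is immediate. In case D with $l\geq1$, it follows from Lemma \ref{lem:flux} in $B_{\rho_{l-1}}^+$. In case D with $l=0$, compare $u$ with $Y_\xi+f^{-1}(\pm\sup_{B_R'}|\dya Y_\xi|)$.

By \eqref{eq:green} and \eqref{eq:Bl}, for $\rho_{l+1}\leq r\leq\rho_l$ we have $|c_i'(u,r)|\leq C_{K,\theta}R^{\gamma^*-\beta}r^{\beta-\mu_i-1}$. If $R$ is small, the truncations are thus inactive on this interval as well. The fixed point equation then gives
\begin{equation}\label{eq:cl}
|c_i(u,\rho_{l+1})-P_i|\leq C\rho_{l+1}^{\beta-\mu_i}.
\end{equation}
Now \eqref{eq:decay} yields
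\[
\sup_{B^+_{\rho_{l+1}}}|u|\leq\bigl(C\theta K+C_{K,\theta}R^{\gamma^*-\gamma}+C_P\bigr)\rho_{l+1}^\gamma .
\]
The induction closes if we choose $\theta$ with $C\theta\leq1/2$, then $K=2C_P+2$, and then $R$ small. By \eqref{eq:Bl}, \eqref{eq:cl} and Lemma \ref{lem:lin}, $u=P+O(|z|^\beta)$.

\emph{Step 2: the functional on the sphere.} Let $p<2$ and $X:=H^1(S_1^+;y^a)$. The trace from $X$ into $L^2(\partial B_1')$ is compact. The function $|z|^\kappa\phi(z/|z|)$ solves \eqref{eq:main} if and only if $\phi$ is a critical point of
\[
\cE(\phi):=\frac12\cQ(\phi)+\frac1p\int_{\partial B_1'}F(\phi),\qquad\cQ(\phi):=\int_{S_1^+}y^a\bigl(|\nabla_S\phi|^2-\kappa(\kappa+N+a-1)\phi^2\bigr).
\]
The $Y_i$ of case N diagonalize $\cQ$ on $X$. Those of case D diagonalize it on the functions with zero trace. The eigenvalues are $(\mu_i-\kappa)(\mu_i+\kappa+N+a-1)$, and they have the sign of $\mu_i-\kappa$ because $\kappa>\sigma$. Let
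\[
X_{\rm N}:=\bigoplus_{m<\kappa}\PP_m^a,\qquad X_{\rm D}:=\bigoplus_{m+\sigma\leq\kappa}y^\sigma\PP_m^{2-a}.
\]
Since $\dim\PP_m^a=\dim\PP_m^{2-a}$, the interval $(\kappa-\sigma,\kappa)$ contains an integer exactly when $\dim X_{\rm N}>\dim X_{\rm D}$.

Let $\Pi$ be the $L^2$-orthogonal projection onto $X_{\rm N}$. If $\Pi\phi=0$, then $\cQ(\phi)\geq0$, with equality only on the kernel of $\cQ$. Nonzero elements of this kernel are polynomials with nonzero trace. Hence $\Pi$ is injective on $X_{\rm D}$.

Suppose that $\phi\neq0$ is a critical point. Its trace is nonzero, since otherwise it would lie in the kernel. For $\psi\in X_{\rm D}$ the equation gives $\cQ(\psi+t\phi)=\cQ(\psi)-t^2\int F(\phi)$, which is negative when $t\neq0$. So $\Pi$ is injective on $X_{\rm D}\oplus\R\phi$, and $\dim X_{\rm N}>\dim X_{\rm D}$.

\emph{Step 3: existence.} Assume that $\dim X_{\rm N}>\dim X_{\rm D}$. We use Rabinowitz's linking theorem \cite[Theorem 2.12]{Wi} in the following form. Let $X=X_1\oplus X_2$ with $\dim X_1<\infty$, and let $\cE\in C^1(X)$ satisfy the Palais--Smale condition. Suppose that $\sup_{X_1}\cE<b:=\inf\{\cE(\phi):\phi\in X_2,\ \|\phi\|=\rho\}$ for some $\rho>0$, and that $\cE\to-\infty$ at infinity on $X_1\oplus\R\psi$ for some $\psi\notin X_1$. Then $\cE$ has a critical value at least $b$.

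For a Palais--Smale sequence, the combination $\cE(\phi_j)-\frac12\cE'(\phi_j)\phi_j$ gives $\int F(\phi_j)\leq C(1+\|\phi_j\|)$. The form $\cQ$ is a compact perturbation of the squared norm, and $1<p<2$. So if $\|\phi_j\|\to\infty$, a subsequence of $\phi_j/\|\phi_j\|$ converges strongly to an element of the kernel of $\cQ$ with zero trace, which is impossible. Hence the sequence is bounded, and it has a convergent subsequence by compactness.

Let $X_2$ be the $L^2$-orthogonal complement of $X_{\rm D}$ in $X$. For some large $\tau$, the expression $\frac12\cQ(\phi)+\frac\tau p\int F(\phi)$ has a positive infimum on the unit sphere of $X_2$. Otherwise we find unit vectors $\phi_j\in X_2$ with $\limsup\cQ(\phi_j)\leq0$ and $\int F(\phi_j)\to0$. A weak limit $\phi\in X_2$ has zero trace and $\cQ(\phi)\leq0$, so it vanishes. But then $\cQ(\phi_j)\to1$, a contradiction. Thus $b>0$ for $\rho^{p-2}=\tau$.

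Let $X_1:=\{\phi+\eps\Pi\phi:\phi\in X_{\rm D}\}$, which is a complement of $X_2$ for small $\eps>0$. For $\phi\in X_{\rm D}$,
\[
\cQ(\phi+\eps\Pi\phi)\leq2\eps\cQ(\Pi\phi)\leq-c\eps\|\phi\|^2,\qquad\int F(\phi+\eps\Pi\phi)\leq C\eps^p\|\phi\|^p .
\]
Hence $\sup_{X_1}\cE\to0$ as $\eps\to0$, and we fix $\eps$ so that this supremum is less than $b$. As $\dim X_{\rm N}>\dim X_1$, some $\psi\in X_{\rm N}\setminus\{0\}$ is $\cQ$-orthogonal to $X_1$. Then $\cQ$ is negative definite on $X_1\oplus\R\psi$, so $\cE\to-\infty$ there. The linking theorem gives a critical point with $\cE>0$, which is nonzero.
\end{proof}

\section{Measure and structure of the free boundary}\label{sec:fb}

Let $u$ and $Z$ be as in Theorem \ref{thm:meas}. Until the end of the proof of that theorem, constants depend only on $N,a,p,M$ and on the parameters indicated. Put $k:=N-1$ and $E_i^j:=\sum_{l=i}^je_l$. For a measure $\mu$ on $\R^N$, let
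\[
\beta_\mu(x,s)^2:=\inf_\Sigma s^{-k-2}\int_{B_s'(x)}\dist(\cdot,\Sigma)^2\,d\mu ,
\]
the infimum being over the affine hyperplanes of $\R^N$. For $k\geq1$ we use two known results.

\smallskip
\noindent\emph{Discrete Reifenberg theorem} (\cite[Theorem 3.4]{NV}, see also \cite[Theorem 1.1]{Mi}). There are $\delta_0,C_R>0$, depending only on $N$, with the following property. Let $B'_{s_x}(x)\subset B_2'$ be disjoint balls and let $\mu=\sum s_x^k\delta_x$. If $\int_{B}\int_0^r\beta_\mu(x,s)^2\frac{ds}s\,d\mu(x)\leq\delta_0r^k$ for every ball $B\subset B_2'$, where $r$ is its radius, then $\mu(B_1')\leq C_R$.

\smallskip
\noindent\emph{Rectifiability criterion} (\cite[Corollary 1.3]{AT}). Let $\mu$ be the restriction of $\cH^k$ to a Borel set of finite measure. If $\int_0^1\beta_\mu(x,s)^2\frac{ds}s<\infty$ for $\mu$-a.e.\ $x$, then the set is $k$-rectifiable.

\begin{lemma}\label{lem:plane}
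For $x_0\in Z$ and $j\geq10$ there is a hyperplane $\Sigma\subset\R^N$ such that
\[
\dist(x,\Sigma)^2\leq Cr_j^2\,e_j(x)\qquad\text{for all }x\in Z\cap B'_{r_j}(x_0).
\]
\end{lemma}

\begin{proof}
Let $v=u_{x_0,r_j}\in\mathcal F$, so that $v(0)=0$. Let $\pi$ be the orthogonal projection onto $v^\perp$ in $L^2(\Omega_0)$. We claim that $\|\pi\partial_{x_i}v\|\geq c$ for some $i\leq N$. If not, a limit $\bar v$ of such functions satisfies $\nabla_x\bar v=b\bar v$ in $\Omega_0$, for some $b\in\R^N$. By analyticity, $\bar v=e^{b\cdot x}\phi(y)$ with $(y^a\phi')'+|b|^2y^a\phi=0$. By \eqref{eq:ode} and Lemma \ref{lem:sign}(i), this contradicts the vanishing of the approximating functions at the origin.

Let $\psi=\pi\partial_{x_i}v/\|\pi\partial_{x_i}v\|$. The affine function
\[
A(\xi):=\int_{\Omega_0}\psi\,(z-\xi)\cdot\nabla v\,dz,\qquad\xi\in\R^N,
\]
has $|\nabla A|\geq c$. Since $\psi\perp v$ and $\Omega_0\subset\xi+\Omega$ for $|\xi|\leq1$, we have $A(\xi)^2\leq Ce_j(x)$ when $x=x_0+r_j\xi\in Z\cap B'_{r_j}(x_0)$. Take $\Sigma=x_0+r_j\{A=0\}$.
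\end{proof}

We next need a rigidity property. Let $v\not\equiv0$ be $a$-harmonic in $B_{16}^+$, and let $x_1,\dots,x_N\in\overline{B_1'}$ be affinely independent. Suppose that, for each $i$, the identity $(z-x_i)\cdot\nabla v=\gamma_iv$ holds on an open set, and hence everywhere. For $\xi=x_i-x_1$ we get $\partial_\xi v=(\gamma_1-\gamma_i)v$. So $v$ is an eigenfunction of both $\partial_\xi$ and $(z-x_1)\cdot\nabla$. The commutator of these two operators is $\partial_\xi$, and therefore $\partial_\xi v=0$. Thus, in $B^+_{15}(x_1)$,
\begin{equation}\label{eq:2d}
v=\varrho^{\gamma_1}\phi(\vartheta),\qquad(\sin^a\!\vartheta\;\phi')'+\gamma_1(\gamma_1+a)\sin^a\!\vartheta\;\phi=0,
\end{equation}
where $\varrho>0$ and $\vartheta\in(0,\pi)$ are polar coordinates around the hyperplane of $\R^N$ through $x_1,\dots,x_N$.

We say that a set is \emph{$\rho$-thin} if it lies in the $\rho$-neighborhood of an affine subspace of dimension $N-2$. For $N=1$ this means that the set is empty.

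\begin{lemma}\label{lem:thin}
For all $\rho,\eps>0$ there is $\delta>0$ such that, if $x\in Z$, $10\leq i\leq j$ and $E_i^j(x)>\eps$, then the set $\{x'\in Z\cap B'_{r_j}(x):E_i^j(x')\leq\delta\}$ is $\rho r_j$-thin.
\end{lemma}

\begin{proof}
Let first $i=j$, and suppose that the claim fails along a sequence with $\delta\to0$. A set that is not $\rho r_j$-thin contains $N$ points, each at distance at least $\rho r_j$ from the affine span of the previous ones. Hence a limit $v$ of the rescalings $u_{x,r_j}$ has the form \eqref{eq:2d}. The rescalings vanish at the origin. By \eqref{eq:ode} and Lemma \ref{lem:sign}(i), the origin must lie on the hyperplane $\{\varrho=0\}$. Then $z\cdot\nabla v=\gamma_1v$, so $e_j(x)\to0$, a contradiction.

In general, suppose that the set is not $\rho r_j$-thin, and let $x'$ be one of its points. By \eqref{eq:lip},
\[
\sum_{i\leq l\leq j-n}e_l(x)\leq2E_i^j(x')+C4^{-n}\leq\eps/2
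\]
if $n=n(\eps)$ is large and $\delta\leq\eps/8$. At each of the remaining scales $l$, at most $n$ in number, the set is not $2^{-n}\rho r_l$-thin. The first part then gives $e_l(x)\leq\eps/(2n)$ if $\delta$ is small. Thus $E_i^j(x)\leq\eps$.
\end{proof}

\begin{lemma}\label{lem:pack}
There are $\eps>0$ and $C_1=C_1(N)$ with the following property. Let $i\geq10$, let $\cC\subset Z$ be a finite subset of a ball of radius $r_i$, and let $j(x)\geq i$ for $x\in\cC$. Suppose that the balls with centers $x\in\cC$ and radii $s_x:=r_{j(x)}/5$ are disjoint, and that $E_i^{j(x)-1}(x)\leq\eps$. Then $\sum_{x\in\cC}r_{j(x)}^k\leq C_1r_i^k$.
\end{lemma}

\begin{proof}
For $s>0$, let $l(s)$ be the integer with $5s\leq r_{l(s)}<10s$. We split $\cC$ into $C(N)$ sets of diameter at most $r_i/100$, and it suffices to treat one of them.

Let $N=1$. If the set contains two points $x,x'$ at distance $s$, then $i\leq l(s)<\min\{j(x),j(x')\}$. Lemma \ref{lem:plane} gives $s\leq C\sqrt\eps\,s$, which is impossible for small $\eps$. So the set has at most one point.

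Let $N\geq2$. We prove, by induction on the cardinality, that every $\cC'\subset\cC$ with at least two points and diameter $h\leq r_i/100$ satisfies $\sum_{\cC'}s_x^k\leq C_R(2h)^k$. This implies the lemma. Let $\mu=\sum_{\cC'}s_x^k\delta_x$. In any subset with at least two points, each $s_x$ is at most the diameter. Removing one point and using the induction hypothesis, we therefore get
\begin{equation}\label{eq:crude}
\mu(\cC'')\leq(2^kC_R+2)(\diam\cC'')^k\qquad\text{for all }\cC''\subset\cC'\text{ with at least two points}.
\end{equation}
Let $x\in\cC'$, $s\leq4h$ and $l=l(s)\geq i$. Then $\beta_\mu(x,s)=0$ unless $B_s'(x)$ contains a second point of $\cC'$. In that case every $x'\in\cC'\cap B_s'(x)$ has $s_{x'}<s$, and so $l<j(x')$. Lemma \ref{lem:plane} gives
\[
\beta_\mu(x,s)^2\leq Cs^{-k}\int_{B_s'(x)}e_l(x')\mathbf 1_{\{l<j(x')\}}\,d\mu(x').
\]
If $l<j(x')$, then $s_{x'}<s$, and $\mu(B_s'(x'))\leq Cs^k$ by \eqref{eq:crude}. By Fubini's theorem, for every ball $B$ of radius $r\leq4h$,
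\[
\int_B\int_0^r\beta_\mu(x,s)^2\,\frac{ds}s\,d\mu(x)\leq C\int_{2B}E_i^{j(x')-1}(x')\,d\mu(x')\leq C\eps\,\mu(2B).
\]
The left-hand side vanishes unless $2B$ contains two points of $\cC'$, and then $\mu(2B)\leq Cr^k$ by \eqref{eq:crude}. For small $\eps$, the discrete Reifenberg theorem applies, after scaling, in a ball of radius $2h$ centered on $\cC'$. It gives $\mu(\cC')\leq C_R(2h)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Fix $J\geq10$. For $A\subset Z$, let $\mathcal M(A)$ be $r_J^k$ times the least number of balls of radius $r_J$ that cover $A$. Let $V(\tau)$ be the supremum of $r_i^{-k}\mathcal M(A)$ over all $10\leq i\leq J$ and all $A\subset Z$ that lie in a ball of radius $r_i$ and satisfy $E_i^\infty\leq\tau$ on $A$. Then $V$ is finite, and $V(\tau)=0$ for $\tau<0$. By Proposition \ref{prop:square}, the covering estimate follows if we bound $V(C_0)$ independently of $J$.

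Let $\eps$ be given by Lemma \ref{lem:pack}. Let $\rho=2^{-n}$, with $n\geq1$ to be chosen, and let $\delta$ be given by Lemma \ref{lem:thin}. Take $A$ and $i$ as in the definition of $V(\tau)$. For $x\in A$, let $j(x)$ be the least $j\in[i,J]$ with $E_i^j(x)>\eps$, or $j(x)=J$ if there is none. By Vitali's lemma there is a finite set $\cC\subset A$ such that the balls $B'_{r_{j(x)}}(x)$, $x\in\cC$, cover $A$, and the concentric balls five times smaller are disjoint. Lemma \ref{lem:pack} gives $\sum_\cC r_{j(x)}^k\leq C_1r_i^k$.

Fix $x\in\cC$, and let $j=j(x)$ and $A_x=A\cap B'_{r_j}(x)$. If $j+n>J$, then $\mathcal M(A_x)\leq C\rho^{-1}r_j^k$. Otherwise $E_i^j(x)>\eps$, and we split $A_x$ into two parts. The part where $E_i^j\leq\delta$ is $\rho r_j$-thin, so it is covered by $C_2(N)\rho^{1-k}$ balls of radius $r_{j+n}$. The other part is covered by $C\rho^{-N}$ such balls, and on it $E_{j+n}^\infty\leq\tau-\delta$. Summing over $\cC$, we obtain
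\[
V(\tau)\leq C_1C_2\,\rho\,V(\tau)+C\rho^{-1}\bigl(V(\tau-\delta)+1\bigr).
\]
Choose $\rho$ so that $C_1C_2\rho\leq1/2$. Then $V(\tau)\leq C(V(\tau-\delta)+1)$, and at most $C_0/\delta+1$ iterations give $V(C_0)\leq C$. This proves the covering estimate, and with it the two measure bounds.

For $N=1$ the set $Z$ is finite. For $N\geq2$, let $\mu$ be the restriction of $\cH^k$ to $Z$. By Lemma \ref{lem:plane}, Fubini's theorem and the bound $\mu(B_s'(x))\leq Cs^k$,
\[
\int\sum_{j\geq10}\beta_\mu(x,r_j)^2\,d\mu(x)\leq C\int\sum_{j\geq10}e_j\,d\mu<\infty .
\]
The rectifiability criterion applies to $Z$, and a covering argument extends the conclusion to $\cZ(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strat}]
(a) We follow the Whitney extension scheme of \cite{GP,DO}. Write $P_x$ for the leading term at $x$. The points in question are covered by countably many sets $A$ on which
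\[
|u(x+z)-P_x(z)|\leq K|z|^{\gamma+\alpha}\quad\text{for }|z|<1/K,\qquad\diam A<1/(2K),
\]
for some constant $K$. Let $x,x'\in A$, $r=|x-x'|$ and $\xi=(x'-x)/r$. Comparing the two expansions gives $|P_x(z+\xi)-P_{x'}(z)|\leq CKr^\alpha$ on $B_1^+$. These functions lie in a finite-dimensional space. Their homogeneous parts of degrees $\gamma$ and $\gamma-1$ therefore satisfy
\[
\|P_x-P_{x'}\|\leq CKr^\alpha,\qquad\|(x'-x)\cdot\nabla_xP_x\|\leq CKr^{1+\alpha}.
\]
By Whitney's theorem \cite[Chapter VI, Theorem 4]{St}, there is a vector-valued $C^{1,\alpha}$ map that vanishes on $A$ and whose differential at $x\in A$ is $\xi\mapsto\xi\cdot\nabla_xP_x$. This differential has rank $N-n$, and the implicit function theorem gives the claim.

(b) It suffices to consider points of $Z$. By Egorov's theorem, $\cH^k$-almost all of $Z$ is covered by countably many Borel sets $A$ on which $e_j\to0$ uniformly. By rectifiability, at almost every $x_0\in A$ there is a linear hyperplane $\Sigma$ each of whose points is a limit, as $r\to0$, of points of $(A-x_0)/r$. Every blow-up at $x_0$ is then homogeneous about each point of $\Sigma\cap B_1'$. So it has the form \eqref{eq:2d}, with the same $\Sigma$. If $x_0$ has order $\kappa$, the limits in (iii) form a connected set. It remains to see that only countably many functions $\varrho^\kappa\phi(\vartheta)$ solve \eqref{eq:main}.

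At $\vartheta=0$ the pair $(\phi,\sin^a\!\vartheta\,\phi')$ equals $(\tau,f(\tau))$ for some $\tau\neq0$, which determines $\phi$. At $\vartheta=\pi$ it equals $(b_1\tau+b_2f(\tau),\,b_3\tau+b_4f(\tau))$, where the $b_i$ depend only on $a$ and $\kappa$, and $b_1b_4-b_2b_3=1$. In terms of $s=\tau/f(\tau)>0$, the boundary condition at $\pi$ reads
\[
b_3s+b_4+c\,|b_1+b_2/s|^{p-1}=0 .
\]
Here $c\neq0$ has the sign of $b_1+b_2/s$, and depends only on this sign and on that of $\tau$. On an interval where these signs are constant, the left-hand side is analytic. We check that it is not identically zero. If $b_2\neq0$, the last term is not affine, because its logarithmic derivative is a rational function with residue $1-p\in(-1,0)$ at $s=0$. If $b_2=0$, then $b_4=1/b_1$ and $c$ have the same sign, so the constant term is nonzero. Hence there are only countably many admissible $\tau$.
\end{proof}

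\begin{thebibliography}{99}

\bibitem{AT} {\sc Azzam, J., and Tolsa, X.} Characterization of $n$-rectifiability in terms of Jones' square function: Part II. {\em Geom. Funct. Anal. 25} (2015), 1371--1412.

\bibitem{CSS} {\sc Caffarelli, L., Salsa, S., and Silvestre, L.} Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian. {\em Invent. Math. 171} (2008), 425--461.

\bibitem{CS} {\sc Caffarelli, L., and Silvestre, L.} An extension problem related to the fractional Laplacian. {\em Comm. Partial Differential Equations 32} (2007), 1245--1260.

\bibitem{DJ} {\sc Danielli, D., and Jain, R.} Regularity results for a penalized boundary obstacle problem. {\em Math. Eng. 3} (2021), Paper No. 7.

\bibitem{DO} {\sc Danielli, D., and Ognibene, R.} On a weighted two-phase boundary obstacle problem. arXiv:2106.13492.

\bibitem{DMSV} {\sc De Lellis, C., Marchese, A., Spadaro, E., and Valtorta, D.} Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps. {\em Comment. Math. Helv. 93} (2018), 737--779.

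\bibitem{PTU} {\sc dos Prazeres, D., Teymurazyan, R., and Urbano, J.~M.} Improved regularity for a nonlocal dead-core problem. arXiv:2504.09557.

\bibitem{FKS} {\sc Fabes, E., Kenig, C., and Serapioni, R.} The local regularity of solutions of degenerate elliptic equations. {\em Comm. Partial Differential Equations 7} (1982), 77--116.

\bibitem{FF} {\sc Fall, M.~M., and Felli, V.} Unique continuation property and local asymptotics of solutions to fractional elliptic equations. {\em Comm. Partial Differential Equations 39} (2014), 354--397.

\bibitem{FS} {\sc Focardi, M., and Spadaro, E.} On the measure and the structure of the free boundary of the lower dimensional obstacle problem. {\em Arch. Ration. Mech. Anal. 230} (2018), 125--184.

\bibitem{GP} {\sc Garofalo, N., and Petrosyan, A.} Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem. {\em Invent. Math. 177} (2009), 415--461.

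\bibitem{LTY} {\sc Liu, H., Tian, L., and Yang, X.} Boundary vanishing orders and asymptotic expansions for planar harmonic functions with a sublinear Robin condition. arXiv:2610.15465.

\bibitem{Mi} {\sc Mi\'skiewicz, M.} Discrete Reifenberg-type theorem. arXiv:1612.02461.

\bibitem{NV} {\sc Naber, A., and Valtorta, D.} Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps. {\em Ann. of Math. 185} (2017), 131--227.

\bibitem{STT} {\sc Sire, Y., Terracini, S., and Tortone, G.} On the nodal set of solutions to degenerate or singular elliptic equations with an application to $s$-harmonic functions. {\em J. Math. Pures Appl. 143} (2020), 376--441.

\bibitem{STV} {\sc Sire, Y., Terracini, S., and Vita, S.} Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions. {\em Comm. Partial Differential Equations 46} (2021), 310--361.

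\bibitem{ST} {\sc Soave, N., and Terracini, S.} The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem. {\em Adv. Math. 334} (2018), 243--299.

\bibitem{St} {\sc Stein, E.~M.} {\em Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

\bibitem{To} {\sc Tortone, G.} The nodal set of solutions to some nonlocal sublinear problems. arXiv:2004.04652.

\bibitem{We} {\sc Weiss, G.~S.} A homogeneity improvement approach to the obstacle problem. {\em Invent. Math. 138} (1999), 23--50.

\bibitem{Wi} {\sc Willem, M.} {\em Minimax theorems}. Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
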